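\documentclass[oribibl]{llncs}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{algo}{Algorithm}

\newcommand{\mL}{{\cal L}}
\newcommand{\mR}{{\cal R}}
\newcommand{\mS}{{\cal S}}
\newcommand{\mT}{{\cal T}}

\begin{document}

\title{\Large A Simpler Way of Finding Tucker Submatrices and Lekkerkerker-Boland Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Lindzey and McConnell showed that linear time suffices to find a Tucker submatrix in a
matrix that lacks the consecutive-ones property, and a Lekkerkerker-Boland subgraph in a
graph that is not an interval graph. We give a short proof of both results. The submatrix
is found with at most thirteen black-box calls to the algorithm of Booth and Lueker and one
ordinary breadth-first search. The subgraph is obtained from its rows by adding at most
three vertices.
\end{abstract}

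\section{Introduction}

An {\em interval model} of a graph assigns an interval of the line to each vertex, so that
two vertices are adjacent exactly when their intervals meet. Graphs that have one are
{\em interval graphs}. A 0-1 matrix has the {\em consecutive-ones property} if its columns
can be arranged so that the 1's of each row form a single block. The two notions are linked
by the {\em clique matrix}, the incidence matrix of vertices (rows) and maximal cliques
(columns): it has the consecutive-ones property exactly when the graph is an interval
graph~\cite{FG65}.

Both classes have known minimal obstructions. The minimal non-interval graphs, or
{\em LB graphs}, were listed by Lekkerkerker and Boland~\cite{LB62}, and the corresponding
matrices by Tucker~\cite{Tuck72}. We give new proofs of the following theorems of Lindzey
and McConnell~\cite{LM13,LM16}. Call a set of rows {\em bad} if it lacks the
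consecutive-ones property, and write $size(M)$ for the total count of rows, columns and
nonzero entries of $M$.

\begin{theorem}\label{thm:Tucker}
If $M$ lacks the consecutive-ones property, then a Tucker submatrix whose rows form a
minimal bad set of rows of $M$ can be found in $O(size(M))$ time.
\end{theorem}

\begin{theorem}\label{thm:LB}
If $G$ has $n$ vertices and $m$ edges and is not an interval graph, then an induced LB
subgraph of $G$ can be found in $O(n+m)$ time.
\end{theorem}

The proof in~\cite{LM13,LM16} works in the overlap graph of the rows. That graph is too
large to build, so it needs a special breadth-first search. The ends of a suitable path
are located through the Q nodes of a PQ tree and an analysis of the orderings of each
Tucker matrix. The path is then trimmed at both ends, and its columns are pruned by a
separate procedure.

Recently, Cao, Li and Wu~\cite{CLW26} gave another proof of Theorem~\ref{thm:LB}, as part
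of a recognition algorithm that makes three sweeps of lexicographic breadth-first search.
Their algorithm avoids PQ trees altogether, whereas ours calls Booth and Lueker's. On the
other hand, it rests on a structural analysis of the sweeps, from which an asteroidal
triple is extracted and then trimmed, and their theorem concerns graphs only. The earlier
certifying algorithms~\cite{KMMS06,McC04} return certificates that need not be minimal.
A linear bound for matrices was also announced in the preprint~\cite{CST12}. As we read
it, its rule for discarding a row only checks that a gap remains, which would wrongly
discard a middle row of a long $M_I$.

Our proof uses no overlap graph and never looks inside a PQ tree. Say that a row $R$
{\em crosses} a row $Z$ if $R$ has a 1 in some column where $Z$ has a 1 and in some column
where $Z$ has a 0. In a minimal bad set, no row is crossed by more than four others.
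Consequently, with a constant number of calls to Booth and Lueker's algorithm, we can
discard rows until every remaining row that crosses $Z$ is indispensable. Two rounds of
this expose all of a Tucker matrix except for one path, and a shortest path can take the
place of that one. Nothing has to be trimmed from the resulting matrix.

This use of crossing rows is our contribution. Several other ingredients are borrowed.
From Lindzey and McConnell we take the use of shortest bad prefixes to make rows
indispensable, the separate treatment of at most four rows, and the plan of extending a
row-minimal Tucker submatrix by three vertices. Completing a few fixed rows by a shortest
path is the method of the algorithms for minimum Tucker submatrices~\cite{DGN10,MR14},
which find the fixed part by enumeration. Minimal bad sets were studied under the name
{\em minimal conflicting sets} in~\cite{CHSY10,OR12}, and Lemma~\ref{lem:structure} is
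close to the description of their intersection graphs by Ouangraoua and
Raffinot~\cite{OR12}. We assume only the classical results listed in the next section,
all of which are also assumed in~\cite{LM13}.

\section{Preliminaries}

Matrices are given in sparse form. We identify a row with the set of columns in which it
has a 1, though different rows may be equal as sets. The {\em incidence graph} joins each
row to its columns, and has size $O(size(M))$. A set of rows is {\em connected} if its
intersection graph is connected, and it {\em covers} the columns in its union.

\begin{definition}
Three columns are an {\em asteroidal triple} of a set $\mR$ of rows if, for each of the
three, some connected subset of $\mR$ covers the other two but not it. These three subsets
are {\em witnesses} for the triple.
\end{definition}

A set of rows with an asteroidal triple is bad. Indeed, in a consecutive-ones ordering a
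connected set covers a consecutive set of columns, so none of the three could lie between
the other two.

Tucker's theorem~\cite{Tuck72} states that a set of rows is bad if and only if it has one
of the following {\em Tucker matrices} as a submatrix, up to the order of rows and columns.
The three infinite families have columns $c_0, \ldots, c_t, h$, rows
$R_i = \{c_{i-1}, c_i\}$ for $1 \leq i \leq t$, and the following further rows:
\[
\begin{array}{lll}
M_I \ (t \geq 1): & L = \{c_t, h\}, & L' = \{c_0, h\}; \\
M_{II} \ (t \geq 2): & L = \{c_1, \ldots, c_t, h\}, & L' = \{c_0, \ldots, c_{t-1}, h\}; \\
M_{III} \ (t \geq 2): \quad & L = L' = \{c_1, \ldots, c_{t-1}, h\} \quad & \mbox{(a single row).}
\end{array}
\]
The other two have four rows each:
\[
\begin{array}{ll}
M_{IV}: \quad & \{1,2\},\ \{3,4\},\ \{5,6\},\ \{2,4,6\}; \\
M_V: & \{1,2\},\ \{3,4\},\ \{1,2,3,4\},\ \{1,4,5\}.
\end{array}
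\]
The {\em corners} are the columns $c_0, c_t, h$ in the infinite families, $1,3,5$ in
$M_{IV}$, and $2,3,5$ in $M_V$. The list shows that
\begin{itemize}
\item[$(*)$] in a Tucker matrix, the rows that do not contain a given corner form a
connected set that covers the other two corners.
\end{itemize}

Given an ordered list of the rows of $M$, the algorithm of Booth and Lueker~\cite{BL76}
finds the shortest bad prefix, if there is one, in $O(size(M))$ time. The same paper
recognizes interval graphs in $O(n+m)$ time.

A graph is {\em chordal} if it has no induced cycle of length four or more. Such cycles are
LB graphs. In $O(n+m)$ time, one can either find such a cycle~\cite{TY85} or determine that
the graph is chordal and compute its clique matrix, which then has size
$O(n+m)$~\cite{RTL76,Gol80}. A chordal graph has a {\em clique tree}, that is, a tree on its
maximal cliques in which those containing any one vertex form a subtree~\cite{Gol80}.

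\section{Pinning the rows of a chosen set}

We maintain a bad set $\mR$ of rows, initially all rows of $M$. Some of them will be
marked as {\em pinned}, subject to the invariant that {\em every bad subset of $\mR$
contains every pinned row}.

\begin{algo}\label{alg:pin}
Pin or discard the rows of a set $\mS$.
\begin{tabbing}
xxx\=xxx\=\kill
pinOne($\mS$) \\
\> List the rows of $\mR$ with the unpinned members of $\mS$ last. \\
\> Replace $\mR$ with the shortest bad prefix of the list. \\
\> If the last row of this prefix is in $\mS$, pin it. \\[1ex]
pinAll($\mS$) \\
\> While $\mS \cap \mR$ has an unpinned row, call pinOne($\mS$).
\end{tabbing}
\end{algo}

\begin{lemma}\label{lem:pin}
A call to pinOne($\mS$) takes $O(size(M))$ time and preserves the invariant. It either pins
a new row of $\mS$ or leaves no unpinned row of $\mS$ in $\mR$. Hence, if pinAll($\mS$) pins
$p$ new rows, it makes at most $p+1$ calls.
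\end{lemma}
\begin{proof}
The prefix is bad, so it retains the rows pinned earlier, as do its bad subsets. It is not
bad without its last row, so that row may be pinned. If that row is not an unpinned member
of $\mS$, then all such members come after it and are discarded. \qed
\end{proof}

\section{Finding Tucker Submatrices}

\subsection{When at most four rows remain}

We begin by calling pinOne($\mR$) five times. Suppose this pins fewer than five rows. By
Lemma~\ref{lem:pin}, every remaining row is pinned, so $\mR$ is a minimal bad set of at most
four rows. Its columns have at most sixteen different patterns. A Tucker matrix has no
repeated column, so we keep one column of each pattern and find a Tucker submatrix, with its
corners, by exhaustive search in constant time. By minimality, it uses all rows of $\mR$.
This proves Theorem~\ref{thm:Tucker} in this case.

\subsection{When five rows are pinned}

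Let $\mT$ be a minimal bad set of at least five rows. A Tucker submatrix in $\mT$ uses all
of its rows, so it is an instance of $M_I$, $M_{II}$ or $M_{III}$ with $t \geq 3$. Fix one,
and use the names given to its rows and columns above. From now on, $R_i$, $L$ and $L'$
denote {\em entire} rows of $M$, which may have 1's outside the submatrix. Call
$R_2, \ldots, R_{t-1}$ the {\em inner rows}, and let
\[
W = \left\{
\begin{array}{ll}
\mbox{the set of columns outside } L \cup L' \quad & \mbox{for } M_I, \\
L \cap L' & \mbox{for } M_{II} \mbox{ and } M_{III}.
\end{array}
\right.
\]
In each case, $W$ contains $c_1, \ldots, c_{t-1}$, and contains neither $c_0$ nor $c_t$.
In the language of sets, $R$ crosses $Z$ if $R \cap Z \neq \emptyset$ and
$R \not\subseteq Z$. Note that a row crosses each nonempty row that it properly contains.

\begin{lemma}\label{lem:structure}
The rows of $\mT$ have the following properties.
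\begin{enumerate}
\item[(a)] If $j \geq i+2$, then $R_i \cap R_j = \emptyset$. For $M_I$, any two rows that are
not consecutive on the cycle $(L', R_1, \ldots, R_t, L)$ are disjoint.
\item[(b)] Every inner row is a subset of $W$.
\item[(c)] The rows of $\mT \setminus \{L,L'\}$ that cross $L$ or $L'$ are exactly $R_1$ and
$R_t$. No row of $\mT$ is crossed by more than four rows of $\mT$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The sets $\{R_1, \ldots, R_t\}$, $\{R_1, L'\}$, $\{R_t, L\}$ are witnesses for the triple
$c_0, c_t, h$. If $R_i$ met $R_j$, they would still be witnesses after $R_{i+1}$ is removed
from the first, contradicting the minimality of $\mT$. For $M_I$, the cycle has at least
five rows, so one of the two arcs between two nonconsecutive rows has at least two rows in
its interior. Rotate the names so that $L$ and $L'$ lie there, and apply the first statement.

(b) For $M_I$, this follows from (a). Otherwise, by symmetry, it suffices to rule out a
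column $d \in R_i \setminus L$ with $1 < i < t$. By (a), $d \notin R_1$ or $d \notin R_t$.
If $d \notin R_1$, then
\[ \{R_1, \ldots, R_i\}, \quad \{R_1, L\}, \quad \{R_i, L\} \]
are witnesses for $c_0, d, h$ that do not use $R_t$. If $d \notin R_t$, then
\[ \{R_i, \ldots, R_t\}, \quad \{R_t, L\}, \quad \{R_i, L'\} \]
are witnesses for $d, c_t, h$ that do not use $R_1$. Both contradict the minimality of $\mT$.

(c) By (b), no inner row crosses $L$ or $L'$. One of $L, L'$ contains exactly one of
$c_0, c_1$, so $R_1$ crosses it, and the case of $R_t$ is symmetric. Thus each of $L, L'$ is
crossed by at most three rows. By (a), $R_i$ can be crossed only by $R_{i-1}$, $R_{i+1}$, $L$
and $L'$. \qed
\end{proof}

The algorithm identifies $L$ and $L'$, then $R_1$ and $R_t$, and then connects the last two.

\begin{algo}\label{alg:Tucker}
Find a Tucker submatrix once five rows are pinned.
\begin{tabbing}
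xxx\=xxx\=xxx\=\kill
findTucker() \\
\>1.\> Choose a pinned row $Z$, and call pinAll on the rows that cross $Z$. \\
\>2.\> Let $\mL$ be the set of pinned rows that contain another pinned row. \\
\>\> If $\mL \neq \emptyset$, let $W$ be the intersection of its members. \\
\>\> Otherwise, choose a pinned row $Z'$ that crosses $Z$, let $\mL := \{Z, Z'\}$, \\
\>\>\> and let $W$ be the set of columns outside $Z \cup Z'$. \\
\>3.\> Call pinAll on the rows outside $\mL$ that cross a member of $\mL$. \\
\>\> Let $A$ and $B$ be the two such rows that remain in $\mR$. \\
\>4.\> In the incidence graph of $A$, $B$ and the rows of $\mR \setminus \mL$ that are \\
\>\>\> subsets of $W$, find a shortest path $P$ between $A$ and $B$. \\
\>5.\> Return $\mL$ and $P$.
\end{tabbing}
\end{algo}

\begin{lemma}\label{lem:frame}
Steps 1--3 are well defined. Step 1 pins at most four new rows and Step 3 at most two.
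Afterwards, the rows of any minimal bad set $\mT \subseteq \mR$ can be named so that
$\mL = \{L, L'\}$, $\{A,B\} = \{R_1, R_t\}$, and $W$ is the set of Lemma~\ref{lem:structure}.
\end{lemma}
\begin{proof}
Let $\mT$ be any minimal bad subset of $\mR$ after Step 1. It contains all pinned rows, so
Lemma~\ref{lem:structure} applies, and by (c) Step 1 pinned at most four rows. Every row of
$\mT$ that crosses $Z$ is now pinned.

For $M_I$, no row of $\mT$ contains another, so Step 2 takes its second branch. The two
neighbors of $Z$ on the cycle cross $Z$, and by (a) no other row of $\mT$ does. So $Z'$
exists, and we may rotate the names to make $\{Z, Z'\} = \{L, L'\}$.

For $M_{II}$ and $M_{III}$, each of $L, L'$ meets every other row of $\mT$ and is contained
in none of them. It therefore either is $Z$ or crosses $Z$, so it is pinned. At most four
rows of $\mT$ are not inner, so some pinned row is inner, and by (b) both $L$ and $L'$
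contain it. No $R_i$ contains another row of $\mT$. Hence $\mL = \{L, L'\}$. In all cases,
$W$ is as claimed.

Since $\mR$ only shrinks, all of this applies to any minimal bad subset $\mT$ of $\mR$ after
Step 3. The remaining rows outside $\mL$ that cross a member of $\mL$ are then pinned, so they
belong to $\mT$. By (c), they are exactly $R_1$ and $R_t$. \qed
\end{proof}

\begin{lemma}\label{lem:path}
The path $P$ exists, and its rows together with $\mL$ form a minimal bad set. On these rows,
the columns of $P$ and three further columns form a Tucker matrix that has those three as
its corners.
\end{lemma}
\begin{proof}
Let $\mT$ be a bad subset of the final $\mR$ with as few rows as possible, named as in
Lemma~\ref{lem:frame}. By Lemma~\ref{lem:structure}(b), the path
$(R_1, c_1, R_2, \ldots, c_{t-1}, R_t)$ lies in the graph searched in Step 4. So $P$ exists,
and we may write
\[ P = (P_1, d_1, P_2, \ldots, d_{s-1}, P_s), \qquad P_1 = R_1, \quad P_s = R_t, \quad s \leq t. \]
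Since $R_1$ and $R_t$ are disjoint, $s \geq 3$. We determine the entries of the columns
$c_0, d_1, \ldots, d_{s-1}, c_t, h$.

As $P$ is shortest, $d_j$ lies in no row of $P$ except $P_j$ and $P_{j+1}$. It lies in one of
$P_2, \ldots, P_{s-1}$, which are subsets of $W$, so it has the same entries in $L$ and $L'$
as $c_1$ has. Since $c_0, c_t \notin W$, the only row of $P$ that contains $c_0$ is $P_1$, and
the only one that contains $c_t$ is $P_s$.

Finally, no row of $P$ contains $h$. For if $h \in P_j$, then $1 < j < s$, and
\[ \{R_1, \ldots, R_t\}, \quad \{P_1, \ldots, P_j\}, \quad \{P_j, \ldots, P_s\} \]
are witnesses for $c_0, c_t, h$ that do not use $L$. This is impossible, because $L$ is pinned.

On these columns, $P_1, \ldots, P_s, L, L'$ therefore form a Tucker matrix of the same family
as the one in $\mT$, with $s$ in place of $t$. They are a bad subset of $\mR$ with at most
$|\mT|$ rows, so they are a minimal bad set. \qed
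\end{proof}

It remains to find the corners and bound the time. Describe a column by the set of returned
rows that contain it. If $\mL = \{L\}$, the corners are $\{A\}$, $\{B\}$ and $\{L\}$. If $\mL$
has two rows, they are $\{A, L'\}$, $\{B, L\}$ and $\{L, L'\}$, for one of the two ways of
naming those rows. Such columns exist by Lemma~\ref{lem:path}, any columns that fit the
description will do, and one scan of the matrix finds them.

By Lemmas~\ref{lem:pin} and~\ref{lem:frame}, there are at most $5+5+3 = 13$ calls to pinOne in
all. The rows that cross a given row, or that lie in a given set, are found in $O(size(M))$
time by marking its columns and counting the marked columns of each row. This is done a
constant number of times, since at most nine rows are pinned when Step 2 begins. Step 4 is a
breadth-first search in a graph of size $O(size(M))$. This completes the proof of
Theorem~\ref{thm:Tucker}.

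\section{Finding a Lekkerkerker-Boland Subgraph}

Let $G$ be a graph that is not an interval graph. If it has an induced cycle of length four or
more, we return one. So assume that $G$ is chordal. Its clique matrix has size $O(n+m)$ and
lacks the consecutive-ones property, and two of its rows meet exactly when their vertices are
adjacent. We need one standard fact.

\begin{lemma}\label{lem:private}
Let $K$ be a maximal clique of a chordal graph $G$, and let $S$ be a nonempty set of vertices,
disjoint from $K$, that induces a connected subgraph. Then some vertex of $K$ has no neighbor
in $S$.
\end{lemma}
\begin{proof}
In a clique tree, the cliques that meet $S$ form a subtree, since adjacent vertices share a
clique. This subtree does not contain $K$. Let $K'$ be the next clique on the path from $K$ to
it, and choose $v \in K \setminus K'$. The tree edge $KK'$ separates the cliques that contain
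$v$ from those that meet $S$. \qed
\end{proof}

\begin{algo}\label{alg:LB}
Find an LB subgraph of a chordal graph that is not an interval graph.
\begin{tabbing}
xxx\=xxx\=xxx\=\kill
findLB($G$) \\
\>1.\> Apply Theorem~\ref{thm:Tucker} to the clique matrix. Let $T$ be the vertices that are \\
\>\>\> rows of the submatrix, and $K_1, K_2, K_3$ the cliques that are its corners. \\
\>2.\> For $i = 1,2,3$, let $S_i := T \setminus K_i$, and choose $v_i \in K_i$ with no neighbor \\
\>\>\> in $S_i \cup \{v_j : j < i\}$. \\
\>3.\> Let $H$ be the subgraph induced by $T \cup \{v_1, v_2, v_3\}$. \\
\>4.\> For $i = 1,2,3$, delete $v_i$ from $H$ if $H - v_i$ is not an interval graph. \\
\>5.\> Return $H$.
\end{tabbing}
\end{algo}

\begin{lemma}\label{lem:LB}
The vertices $v_1, v_2, v_3$ exist, and Algorithm~\ref{alg:LB} returns an LB graph.
\end{lemma}
\begin{proof}
By $(*)$, each $S_i$ induces a connected subgraph and meets $K_j$ for both $j \neq i$. So every
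vertex of such a $K_j$ is in $S_i$ or has a neighbor there. If $j < i$, then $v_j \notin K_i$,
since $v_j$ is neither in $S_j$ nor adjacent to it. Thus $S_i \cup \{v_j : j < i\}$ induces a
connected subgraph and is disjoint from $K_i$, and Lemma~\ref{lem:private} provides $v_i$. The
three vertices are distinct and pairwise nonadjacent.

Let $H_0$ be the graph formed in Step 3. In an interval model of $H_0$, the intervals of
$v_1, v_2, v_3$ would be disjoint. Let $v_i$ have the middle one. The union of the intervals of
$S_i$ would be an interval that meets the outer two but not the middle one. So $H_0$ is not an
interval graph.

Now let $r \in T$. Since $T$ is a minimal bad set, the maximal cliques of $G$ can be placed at
distinct points of a line so that those containing each vertex of $T \setminus \{r\}$ are
consecutive. Give each such vertex the interval spanned by its cliques, and give each
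$v_i \notin T$ the single point $K_i$. The neighbors of this $v_i$ in $T$ are exactly
$T \cap K_i$, so we have an interval model of $H_0 - r$.

The returned graph is therefore not an interval graph, but it becomes one when any vertex is
deleted: by the last paragraph for a vertex of $T$, and by Step 4 for a retained $v_i$. Here we
use that induced subgraphs of interval graphs are interval graphs. It is thus a minimal
non-interval graph, that is, an LB graph. \qed
\end{proof}

Step 1 takes $O(n+m)$ time by Theorem~\ref{thm:Tucker}, whose algorithm also gives the corners.
Step 2 scans the adjacency lists three times, and Step 4 makes three linear-time recognition
tests. This proves Theorem~\ref{thm:LB}.

\end{document}
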